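\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}

\newcommand{\SL}{{\rm SL}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diff}{{\rm d}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}

\title{A short proof of Fourier decay for Furstenberg measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Kaufmann and Wu proved that the Furstenberg measure of a non-elementary random walk on $\SL_2(\R)$ with a finite second moment is a Rajchman measure. We give a short proof, which needs only a finite first moment. It combines Wiener's lemma with a maximum principle on the punctured plane, and uses no spectral theory, large deviation estimate or renewal theorem.
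\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} \texttt{60B15, 60B20, 42A16}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bC:=\R/\pi\Z$. We view $\bC$ as the real projective line, the angle $\theta$ standing for the line through $(\cos\theta,\sin\theta)$, and also as the unit circle, through the stereographic projection $\theta\mapsto e^{2i\theta}$. The \textit{Fourier coefficients} of a probability measure $\nu$ on $\bC$ are then
$$\widehat\nu(k):=\int_{\bC}e^{2ik\theta}\,\diff\nu(\theta),\qquad k\in\Z.$$
When they tend to zero at infinity, $\nu$ is called a \textit{Rajchman measure}. By Wiener's lemma, the coefficients of a measure without atoms tend to zero on average, but the middle-thirds Cantor measure shows that this is a weaker property. See \cite{lyons,sahlsten} for surveys. We show that, for Furstenberg measures, a maximum principle leads from decay on average to true decay.

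\vskip5pt

Let $\mu$ be a probability measure on $G:=\SL_2(\R)$. It is \textit{non-elementary} if the semigroup generated by its support is unbounded and leaves no non-empty finite subset of $\mathbb{CP}^1$ invariant. Exactly one probability measure $\nu$ on $\bC$ then satisfies $\nu=\int_G g_*\nu\,\diff\mu(g)$. This stationary measure is the \textit{Furstenberg measure} of $\mu$.

\begin{mainthm}\label{thm:main}
Let $\mu$ be a non-elementary probability measure on $\SL_2(\R)$ such that $\int\log\|g\|\,\diff\mu(g)<\infty$. Then its Furstenberg measure $\nu$ satisfies
$$\widehat\nu(k)\longrightarrow0\quad\text{as}\quad|k|\to\infty.$$
\end{mainthm}

Li \cite{li} obtained this conclusion under an exponential moment condition, and later with a polynomial rate \cite{li2}. Dinh, Kaufmann and Wu \cite[Theorem 1]{DKW} obtained it when $\int\log^2\|g\|\,\diff\mu(g)<\infty$. Theorem \ref{thm:main} contains their result. To our knowledge, the first moment case has not been stated before. Polynomial decay is also known for Patterson--Sullivan measures of convex co-compact groups \cite{BD}, with an elementary proof in dimension larger than $1/2$ \cite{lequen-sahlsten}. Our method gives no rate. We will deduce Theorem \ref{thm:main} from Theorem \ref{thm:general} below, which allows non-linear phases and contains \cite[Theorem 5.1]{DKW}.

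\vskip5pt

The proofs in \cite{li,DKW} rest on a renewal theorem for $\log\|g_n\cdots g_1\|$ that tracks both the random product and its inverse. It is derived from large deviation estimates and from the spectral theory of perturbed Markov operators, which in \cite{DKW} requires specially adapted function spaces. We proceed differently, in three steps.
\begin{enumerate}
\item Each vector $v\in\R^2\setminus\{0\}$ determines an affine coordinate $\phi_v$ on the projective line, up to an additive constant. The group $G$ permutes these coordinates, so $u(v):=|\int e^{i\phi_v}\diff\nu|$ is subharmonic for the transposed random walk on $\R^2\setminus\{0\}$. High frequencies correspond to $v\to0$.
\item By Wiener's lemma, the radial means of $u$ tend to zero as $v\to0$. We show that a bounded continuous even subharmonic function $u\geq 0$ with this property tends to zero itself.
\item A Taylor expansion reduces general phases to the phases $\phi_v$.
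\end{enumerate}
The only result on random matrices that we quote is Furstenberg's classical theorem.

Several ingredients come from earlier work. Stopping the walk at a large but bounded frequency and averaging there is Li's idea \cite{li}, used for self-similar measures in \cite{li-sahlsten}. The closest model for our argument is Br\'emont's simplification of the self-similar case \cite[Section 3]{bremont}, which combines the subharmonicity of $|\widehat\nu|$ on the line with Blackwell's renewal theorem. Our maximum principle is an argument of Choquet--Deny type, as in the proofs of renewal theorems by Feller \cite[Chapter XI]{feller} and Kesten \cite{kesten}; see also \cite{mentemeier}. It is a weak substitute for the renewal theorem of Guivarc'h and Le Page \cite[Theorem B]{GL}, which holds under a first moment condition. Lemmas \ref{lem:norm} and \ref{lem:visits} are standard, and Lemma \ref{lem:orbit} is a variant of the radial density of orbits studied in \cite{GU}. We prove all three. What we add is the function $u$, which treats all affine coordinates at once, and the direct proof of step (2).

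\vskip5pt

Section \ref{sec:prelim} contains the facts we need about the walk in the plane. Step (2) is carried out in Section \ref{sec:markov}, and Section \ref{sec:fourier} applies it to Fourier coefficients.

\medskip

\noindent\textbf{Notations:} We write $V:=\R^2\setminus\{0\}$. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$ and $g^\T$ is the transpose of $g$. Throughout, $\mu$ and $\nu$ are as in Theorem \ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Furstenberg's theorem}
Let $g_1,g_2,\dots$ be independent random matrices with law $\mu$. The following result goes back to \cite{furstenberg}; see \cite[Part A, Chapter II]{BL}.

\begin{theorem}\label{thm:furstenberg}
\begin{enumerate}
\item The measure $\nu$ has no atoms.
\item There is a constant $\gamma>0$ such that $\frac1n\log\|g_1\cdots g_n\|\to\gamma$ almost surely.
\item There is a random point $Z\in\bC$ with law $\nu$ such that $(g_1\cdots g_n)_*\nu\to\delta_Z$ weakly, almost surely.
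\end{enumerate}
\end{theorem}

We will study the Markov chain $(S_nv)_{n\geq0}$ on $V$, where $S_0:={\rm Id}$ and
$$S_n:=(g_1\cdots g_n)^\T=g_n^\T\cdots g_1^\T.$$

\begin{lemma}\label{lem:norm}
For every $\ep>0$ there is $\kappa>0$ such that, for every $v\in V$,
$$\bP\big(|S_nv|\geq\kappa\|S_n\|\,|v|\ \text{ for all }n\geq0\big)\geq1-\ep.$$
\end{lemma}

\begin{proof}
Almost surely $\|S_n\|\to\infty$, so every limit point $p$ of $g_1\cdots g_n/\|S_n\|$ has norm one and rank one. As $\nu$ does not charge $\ker p$, along the corresponding subsequence $(g_1\cdots g_n)_*\nu$ tends to the Dirac mass at the image of $p$. This image is therefore $Z$, and $|p^\T v|=|\langle z,v\rangle|$ for a unit vector $z$ spanning $Z$. Hence $|S_nv|/\|S_n\|\to|\langle z,v\rangle|$. For fixed $v$ this limit is almost surely non-zero, since $\nu$ has no atoms. Thus $Y(v):=\inf_n|S_nv|/\|S_n\|$ is almost surely positive.

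For a unit vector $v$, choose $\kappa_v>0$ with $\bP(Y(v)\geq2\kappa_v)\geq1-\ep$. Since $Y$ is $1$-Lipschitz, $\bP(Y(w)\geq\kappa_v)\geq1-\ep$ whenever $|w-v|<\kappa_v$. We conclude by compactness of the unit circle and homogeneity.
\end{proof}

\subsection{Visits to an annulus}
By Lemma \ref{lem:norm}, $|S_nv|\to\infty$ almost surely. So, for $t\in\R$, the stopping time $\tau=\tau(v,t):=\min\{n\geq0:\log|S_nv|\geq t\}$ is almost surely finite.

\begin{lemma}\label{lem:visits}
There are a constant $C$ and a sequence $\varepsilon(R)\to0$ such that, for all $v\in V$ and $t\in\R$,
\begin{enumerate}
\item $\sum_{n\geq0}\bP\big(t\leq\log|S_nv|\leq t+1\big)\leq C$;
\item if $\log|v|<t$, then $\bP\big(\log|S_\tau v|>t+R\big)\leq\varepsilon(R)$ for every integer $R\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:norm} and the fact that $\|S_n\|\to\infty$, there is an $N$ such that, for every $w\in V$, with probability at least $1/2$ we have $\log|S_nw|>\log|w|+1$ for all $n\geq N$. Let $A_n$ be the event $t\leq\log|S_nv|\leq t+1$ and let $B_n:=A_n\setminus\bigcup_{m\geq n+N}A_m$. The Markov property at time $n$ gives $\bP(A_n)\leq2\bP(B_n)$. At most $N$ of the events $B_n$ can occur together, so $\sum_n\bP(A_n)\leq2N=:C$.

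(2) If $\tau=n+1$ and $\log|S_\tau v|>t+R$, then for some integer $j\geq0$ we have
$$t-j-1\leq\log|S_nv|<t-j\quad\text{and}\quad\log\|g_{n+1}\|>R+j.$$
These two events are independent. Summing over $n$ and $j$ and using (1), we obtain the bound $\varepsilon(R):=C\sum_{j\geq R}\mu\{g:\log\|g\|>j\}$. It tends to zero because $\mu$ has a finite first moment.
\end{proof}

\subsection{Orbits in the plane}
Let $\Gamma$ be the semigroup generated by $\pm{\rm Id}$ and the matrices $g^\T$ with $g\in\supp(\mu)$. It is unbounded. If $g^\T$ permutes a finite set of lines, then $g$ permutes the orthogonal lines. As $\mu$ is non-elementary, every line therefore has an infinite orbit, both under $\Gamma$ and under $\Gamma^{-1}$.

\begin{lemma}\label{lem:orbit}
For every $v\in V$ and $\delta>0$ there is $w\in V$ such that each point of the segment $\{sw:1/2\leq s\leq1\}$ lies within distance $\delta|w|$ of $\Gamma v$.
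\end{lemma}

\begin{proof}
Take $b_n\in\Gamma$ with $\|b_n\|\to\infty$ such that $b_n/\|b_n\|$ converges to a matrix $p$, necessarily of rank one. Take $b\in\Gamma$ with $b({\rm Im}\,p)\neq\ker p$. Then $\tr(bp)\neq0$, so $|\tr(bb_n)|\to\infty$. Hence $\Gamma$ contains a matrix $a$ of trace larger than $2$. We work in a basis $(e_1,e_2)$ in which $a={\rm diag}(\lambda,\lambda^{-1})$ with $\lambda>1$.

We claim that $D:=\{\lambda^mb_{11}:\ m\in\Z,\ b\in\Gamma,\ b_{11}>0\}$ is dense in $\R_{>0}$. For $b,b'\in\Gamma$,
\begin{equation}\label{eq:entry}
\lambda^{-n}(ba^nb')_{11}=b_{11}b'_{11}+\lambda^{-2n}b_{12}b'_{21}.
\end{equation}
Letting $n\to\infty$, we see that the closure $\overline D$ of $D$ in $\R_{>0}$ is stable under multiplication. It is thus the preimage of a closed sub-semigroup of the circle group $\R_{>0}/\lambda^\Z$, and such a sub-semigroup is either finite or the whole circle. Now choose $b,b'\in\Gamma$ such that neither $b^{-1}e_2$ nor $b'e_1$ lies on a coordinate axis. Then $b_{11},b_{12},b'_{11},b'_{21}$ are non-zero, and after changing signs $b_{11},b'_{11}>0$. By \eqref{eq:entry}, the point $b_{11}b'_{11}$ is not isolated in $\overline D$. This proves the claim.

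After replacing $v$ by a point of $\Gamma v$, we may assume that its first coordinate $v_1$ is non-zero. For $m\in\Z$ and $b\in\Gamma$,
$$\lambda^{-2n}\,a^{n+m}ba^nv\longrightarrow\lambda^mb_{11}\,v_1e_1\quad\text{as}\quad n\to\infty.$$
Apply this to finitely many numbers $\lambda^mb_{11}\in D$ that approximate every point of $[1/2,1]$ to within $\delta/2$. Then $w:=\lambda^{2n}v_1e_1$ has the required property for $n$ large.
\end{proof}

\section{The Markov operator and its subharmonic functions}\label{sec:markov}

For a bounded continuous function $f$ on $V$, define the \textit{Markov operator} and the \textit{radial mean} by
$$\oP f(v):=\int_Gf(g^\T v)\,\diff\mu(g)\quad\text{and}\quad\overline f(v):=\int_1^2f\big(v/\sqrt s\big)\,\diff s.$$
We call $f$ \textit{uniformly continuous} if for every $\ep>0$ there is $\delta>0$ such that $|f(w)-f(v)|\leq\ep$ whenever $|w-v|\leq\delta|v|$. This condition is invariant under dilations. It holds for continuous functions with compact support in $V$.

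\subsection{A maximum principle}

\begin{proposition}\label{prop:max}
Let $h:V\to[0,1]$ be even and uniformly continuous. Assume that $\oP h(v)=h(v)$ for $|v|$ small enough. Then $\limsup_{v\to0}h(v)\leq\sup_V\overline h$.
\end{proposition}

\begin{proof}
Let $M:=\limsup_{v\to0}h(v)$. Choose numbers $r_j\to0^+$ and unit vectors $x_j\to x$ such that $h(r_jx_j)\to M$. By the Arzel\`a--Ascoli theorem, we may assume that the functions $v\mapsto h(r_jv)$ converge locally uniformly on $V$ to an even, uniformly continuous function $H$. We have $H\leq M=H(x)$, and $\oP H=H$ on all of $V$ by dominated convergence.

If $H(y)=M$, the equality $\oP H(y)=H(y)$ and the continuity of $H$ force $H(g^\T y)=M$ for every $g\in\supp(\mu)$. Hence $H=M$ on $\Gamma x$. Given $\ep>0$, Lemma \ref{lem:orbit} and uniform continuity provide $w\in V$ such that $H(sw)\geq M-\ep$ for $1/2\leq s\leq1$. Therefore
$$M-\ep\leq\overline H(w)=\lim_{j\to\infty}\overline h(r_jw)\leq\sup\nolimits_V\overline h.\qedhere$$
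\end{proof}

\subsection{From decay on average to decay}
The function to which we will apply the next result is not known to be uniformly continuous. We therefore dominate it near the origin, up to a small error, by a harmonic function that is.

\begin{proposition}\label{prop:tauber}
Let $u:V\to[0,1]$ be even and continuous, with $u\leq\oP u$. If $\overline u(v)\to0$ as $v\to0$, then $u(v)\to0$ as $v\to0$.
\end{proposition}

\begin{proof}
Fix $t\in\R$ and an integer $R\geq1$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $[t,t+R]$ and to $0$ outside $[t-1,t+R+1]$. Set
$$f(v):=\chi(\log|v|)\,u(v)\quad\text{and}\quad h(v):=\E\Big(\sup_{n\geq0}f(S_nv)\Big).$$

The sequence $u(S_nv)$ is a bounded submartingale. For $\log|v|<t$, optional stopping at $\tau=\tau(v,t)$ and Lemma \ref{lem:visits}-(2) give
\begin{equation}\label{eq:majorant}
u(v)\leq\E\,u(S_\tau v)\leq\E\,f(S_\tau v)+\varepsilon(R)\leq h(v)+\varepsilon(R).
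\end{equation}

We check that Proposition \ref{prop:max} applies to $h$. This function is even and takes values in $[0,1]$. If $\log|v|<t-1$, then $f(v)=0$, so the supremum can be taken over $n\geq1$. Conditioning on $g_1$ then gives $h(v)=\oP h(v)$. Next, given $\ep>0$, take $\delta$ from the uniform continuity of $f$ and $\kappa$ from Lemma \ref{lem:norm}. If $|w-v|\leq\kappa\delta|v|$, then with probability at least $1-\ep$,
$$|S_nw-S_nv|\leq\kappa\delta\|S_n\|\,|v|\leq\delta|S_nv|\quad\text{for all }n\geq0.$$
Hence $|h(w)-h(v)|\leq2\ep$, and $h$ is uniformly continuous.

It remains to bound $\overline h$. We have $\overline f\leq\overline u$, and $\overline f(w)=0$ unless $t-1\leq\log|w|\leq t+R+2$. Bounding the supremum over $n$ by the sum and using Lemma \ref{lem:visits}-(1), we get, for every $v\in V$,
$$\overline h(v)\leq\sum_{n\geq0}\E\,\overline f(S_nv)\leq C(R+3)\sup_{\log|w|\leq t+R+2}\overline u(w).$$
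Together with \eqref{eq:majorant} and Proposition \ref{prop:max}, this yields
$$\limsup_{v\to0}u(v)\leq\varepsilon(R)+C(R+3)\sup_{\log|w|\leq t+R+2}\overline u(w).$$
Let $t\to-\infty$ and then $R\to\infty$.
\end{proof}

\section{Decay of Fourier coefficients}\label{sec:fourier}

We prove the following generalization of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:general}
For every $c\geq1$ and $\ep>0$ there is $k_0$ with the following property. Let $\varphi\in\mathcal C^2(\R)$ and $\psi\in\mathcal C^1(\R)$ be real-valued, with
$$|\varphi'|,\ |\varphi''|,\ |\psi|,\ |\psi'|\leq c\ \text{ on }\ \R\qquad\text{and}\qquad|\varphi'|\geq1/c\ \text{ on }\ \supp(\psi).$$
If $k$ is a real number such that $|k|\geq k_0$ and $e^{ik\varphi}\psi$ is $\pi$-periodic, then $\big|\int_\bC e^{ik\varphi}\psi\,\diff\nu\big|\leq\ep$.
\end{theorem}

When $\varphi$ and $\psi$ are functions on $\bC$, the periodicity holds for every real $k$, and we recover \cite[Theorem 5.1]{DKW}.

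\subsection{The proofs of Theorem \ref{thm:general} and Theorem \ref{thm:main}}
For $\xi,\alpha\in\R$, let
$$I(\xi,\alpha):=\int_\bC e^{i\xi\tan(\theta-\alpha)}\,\diff\nu(\theta).$$
Since $\nu$ has no atoms, $I$ is well defined, and it is continuous by dominated convergence. The central estimate is the following one, which is proved in Subsection \ref{subsec:affine}.

\begin{proposition}\label{prop:affine}
We have $I(\xi,\alpha)\to0$ as $|\xi|\to\infty$, uniformly in $\alpha$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In this proof, $O(\cdot)$ and $o(1)$ refer to $|k|\to\infty$ and depend only on $\mu$ and $c$. Let $F:=e^{ik\varphi}\psi$ and $n:=\lfloor\log|k|/(3\gamma)\rfloor$. Denote by $\mu^{*n}$ the law of $g_1\cdots g_n$. By stationarity,
$$\int_\bC F\,\diff\nu=\int_G\Big(\int_\bC F(g\theta)\,\diff\nu(\theta)\Big)\diff\mu^{*n}(g).$$
By Theorem \ref{thm:furstenberg}-(2), we have $|k|^{0.3}\leq\|g\|\leq|k|^{0.4}$ outside a set of $\mu^{*n}$-measure $o(1)$. As $|F|\leq c$, it is enough to show that the inner integral is $o(1)$ for such $g$.

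Write $g=\rho_\beta\,{\rm diag}(\|g\|,\|g\|^{-1})\,\rho_{-\alpha}$, where $\rho_\alpha$ denotes the rotation of angle $\alpha$. The action of $g$ on $\bC$ is then
$$g\theta=\beta+\arctan y,\quad\text{where}\quad y:=\|g\|^{-2}\tan(\theta-\alpha).$$
We have $|\tan(\theta-\alpha)|\leq|k|^{0.05}$ outside an arc of length $o(1)$. This arc has $\nu$-measure $o(1)$ because $\nu$ has no atoms. Outside it, $|y|\leq|k|^{-0.55}$ and $|k|y^2\leq|k|^{-0.1}$, so Taylor's formula gives
$$F(g\theta)=\psi(\beta)\,e^{ik\varphi(\beta)}\,e^{ik\varphi'(\beta)y}+O(|k|^{-0.1}).$$
Therefore
$$\Big|\int_\bC F(g\theta)\,\diff\nu(\theta)\Big|\leq|\psi(\beta)|\,|I(\xi,\alpha)|+o(1),\quad\text{where}\quad\xi:=k\varphi'(\beta)\|g\|^{-2}.$$
Either $\psi(\beta)=0$ or $|\xi|\geq|k|^{0.2}/c$. By Proposition \ref{prop:affine}, the right-hand side is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $\varphi(\theta)=2\theta$, $\psi=1$ and $k\in\Z$.
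\end{proof}

\subsection{The proof of Proposition \ref{prop:affine}}\label{subsec:affine}
For $v=|v|(\cos\alpha,\sin\alpha)\in V$, set
$$u(v):=\big|I(|v|^{-2},\alpha)\big|.$$
This is an even continuous function with values in $[0,1]$. Since $|I(-\xi,\alpha)|=|I(\xi,\alpha)|$, we have to show that $u(v)\to0$ as $v\to0$. By Proposition \ref{prop:tauber}, the two claims below suffice.

\medskip

\noindent\textbf{Claim 1.} $u\leq\oP u$.

\begin{proof}[Proof of Claim 1]
Choose $v'\in\R^2$ with $\det(v,v')=1$ and consider the function
$$\phi_{v,v'}(\theta):=\frac{\langle v',x\rangle}{\langle v,x\rangle},\quad\text{where $x$ is any vector spanning the line $\theta$}.$$
For $v'=|v|^{-1}(-\sin\alpha,\cos\alpha)$ it equals $|v|^{-2}\tan(\theta-\alpha)$. Any other choice of $v'$ differs from this one by a multiple of $v$, which only adds a constant to the function. Hence $u(v)=|\int e^{i\phi_{v,v'}}\diff\nu|$ for every choice of $v'$. For $g\in G$ we have $\phi_{v,v'}\circ g=\phi_{g^\T v,\,g^\T v'}$ and $\det(g^\T v,g^\T v')=1$. By stationarity,
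$$u(v)\leq\int_G\Big|\int_\bC e^{i\phi_{v,v'}(g\theta)}\,\diff\nu(\theta)\Big|\,\diff\mu(g)=\int_Gu(g^\T v)\,\diff\mu(g).\qedhere$$
\end{proof}

\noindent\textbf{Claim 2.} $\overline u(v)\to0$ as $v\to0$.

\begin{proof}[Proof of Claim 2]
This is Wiener's argument. Put
$$\Delta:=\tan(\theta-\alpha)-\tan(\theta'-\alpha)=\frac{\sin(\theta-\theta')}{\cos(\theta-\alpha)\cos(\theta'-\alpha)},$$
so that $|\Delta|\geq|\sin(\theta-\theta')|$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\overline u(v)^2\leq\int_1^2\big|I(s|v|^{-2},\alpha)\big|^2\diff s
&=\iint\Big(\int_1^2e^{is|v|^{-2}\Delta}\,\diff s\Big)\diff\nu(\theta)\,\diff\nu(\theta')\\
&\leq\iint\min\Big(1,\frac{2|v|^2}{|\sin(\theta-\theta')|}\Big)\diff\nu(\theta)\,\diff\nu(\theta').
\end{align*}
The last integral does not depend on $\alpha$. As $\nu\otimes\nu$ does not charge the diagonal, it tends to zero with $|v|$ by dominated convergence.
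\end{proof}

This completes the proof of Proposition \ref{prop:affine}, and hence of Theorems \ref{thm:general} and \ref{thm:main}.

\end{document}
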